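\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{Singularities with a given Mather minimal log-discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\hmld}{\widehat{\operatorname{mld}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
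\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\begin{abstract}
Ishii characterized the complex singularities whose Mather minimal log-discrepancy takes its least value. We give such a characterization for every value and in every characteristic, with the optimal order of jets. In characteristic zero we also find all the sequences that occur as dimensions of the sets of liftable jets at a point.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X$ be a variety of dimension $n\geq 1$ over an algebraically closed field $k$ of characteristic $p\geq 0$, and let $x\in X$ be a closed point. Every prime divisor $E$ over $X$ has a Mather discrepancy $\widehat k_E$ (\cite{DEI}). The Mather minimal log-discrepancy $\hmld(x;X)=\hmld(x;X,\cO_X)$ is the least value of $\widehat k_E+1$ among the divisors with center $x$. We put
$$\lambda=\hmld(x;X)-n\geq 0 .$$
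Write $\psi_m:X_\infty\to X_m$, $\pi_m:X_m\to X$ and $\pi:X_\infty\to X$ for the truncation maps of the spaces of arcs and jets. Following \cite{I}, we define $\lambda_m\leq\lambda_m^0$ by
$$\dim\psi_m(\pi^{-1}(x))=mn-\lambda_m,\qquad
\dim\psi_m\bigl(\pi^{-1}(x)\setminus(\sing X)_\infty\bigr)=mn-\lambda^0_m .$$

Over $\bC$, Ishii \cite{I} showed that $\lambda_m=\lambda_m^0=\lambda$ for $m\gg0$. Her main theorem treats the case $\lambda=0$. This case occurs if and only if $\lambda_1^0=0$, and if and only if the exceptional divisor of the normalized blow-up of $x$ has a reduced irreducible component. (The last condition is stated in \cite{I} with the tangent cone. For the correction see \cite{Icor} and \cite[\S 2]{dFT}.)

We extend this theorem to all values of $\lambda$ and all characteristics. Call $(X,x)$ {\it tame} if $p=0$ or $p>\mult_xX$, and put
$$\theta(m)=\begin{cases} m&\text{if $(X,x)$ is tame,}\\ m-\lceil m/p\rceil&\text{otherwise.}\end{cases}$$
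Embed a neighborhood of $x$ in an affine space. An $m$-jet $\gamma$ then gives a degeneration $t^{-m-1}(X-\gamma(t))$ of $X$ as $t\to0$, which for $m=0$ is the degeneration to the tangent cone. We call $\gamma$ {\it good} if the special fiber of the normalized degeneration has a reduced component that is separable over its image (Definition \ref{good}).

\begin{thm}\label{main}
For every integer $\ell\geq0$, conditions {\rm (i)--(v)} are equivalent:
\begin{enumerate}
\item[(i)] $\hmld(x;X)\leq n+\ell$;
\item[(ii)] $\lambda_m\leq\ell$ for all $m$;
\item[(iii)] $\lambda^0_m\leq\ell$ for all $m$;
\item[(iv)] $\lambda_m\leq\ell$ for one $m$ with $\theta(m)>\ell$;
\item[(v)] for one, or equivalently for every, $m$ with $\theta(m)\geq\ell$, there is a good jet $\gamma\in\pi_m^{-1}(x)$ with $\dim\overline{\{\gamma\}}\geq mn-\ell$.
\end{enumerate}
If $p=0$, they are also equivalent to:
\begin{enumerate}
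\item[(vi)] starting from the degeneration to the tangent cone, one reaches a reduced component by a chain of at most $\ell$ affine blow-ups and a normalization, where the codimensions of the centers in the special fibers add up to at most $\ell$ {\rm (Definition \ref{chain})}.
\end{enumerate}
\end{thm}

In (iv) one may use $\lambda_m^0$ in place of $\lambda_m$. Ishii's theorem is the case $k=\bC$, $\ell=0$. The least order allowed in (iv) is $\ell+1$ in the tame case and $\lceil p(\ell+1)/(p-1)\rceil$ otherwise. For all $n\geq2$ and all $\ell$, the first is optimal in characteristic zero, and the second is optimal in each positive characteristic, already for multiplicity $p$ (Examples \ref{sharp0} and \ref{sharpp}). In particular Ishii's theorem is false in every positive characteristic. There $\lambda=0$ is equivalent to $\lambda^0_2=0$.

The implication (iv)$\Rightarrow$(i) comes from an inequality that holds at every level.

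\begin{thm}\label{growth}
For all $m,j\geq0$,
$$\min\{\lambda,\ \lambda_m+\theta(j)\}\leq\lambda_{m+j}\leq\lambda .$$
In particular $\lambda_m=\lambda$ as soon as $\lambda_m=\lambda_{m+2}$, and in the tame case as soon as $\lambda_m=\lambda_{m+1}$. The same statements hold for the sequence $\lambda_m^0$.
\end{thm}

For a tame singularity we deduce that both sequences are constant from $m=n(\mult_xX-1)$ on. This bound is also attained (Corollary \ref{multbound} and Example \ref{multsharp}).

In characteristic zero we describe the two sequences completely. Call a sequence of integers $(s_m)_{m\geq0}$ {\it $n$-admissible} if it is eventually constant, $s_0=0$, and
$$n\geq s_1-s_0\geq s_2-s_1\geq\cdots\geq0 .$$
Let $a_1(E),\dots,a_n(E)$ be the orders of the invariant factors of the logarithmic Jacobian matrix along $E$ (Definition \ref{expE}). Their sum is $\widehat k_E+1$.

\begin{thm}\label{classification}
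Assume $p=0$.
\begin{enumerate}
\item[(i)] For every $m\geq 0$,
$$\lambda_m^0=\min_E\sum_{i=1}^n\min\{a_i(E)-1,\ m\},$$
where $E$ runs over the prime divisors with center $x$.
\item[(ii)] Two sequences $(s_m)$, $(s_m^0)$ are the sequences $(\lambda_m)$, $(\lambda_m^0)$ of a point of some $n$-dimensional variety if and only if both are $n$-admissible, they have the same limit, and $s_m\leq s_m^0$ for all $m$.
\item[(iii)] If $n\geq2$, every $n$-admissible sequence occurs as $\lambda_m=\lambda_m^0$ for an isolated hypersurface singularity of dimension $n$.
\end{enumerate}
\end{thm}

In positive characteristic the sequences need not be concave, and we do not determine all those that occur.

The closest later work that we know is that of Gu \cite{Gu}, who used $m\gg0$ to compute $\lambda$ for toric varieties and to bound it for very general hypersurfaces. Earlier, Cobo Pablos and Gonz\'alez P\'erez \cite{CG} had described the liftable jets of every order on a complex toric variety by logarithmic Jacobian ideals. Theorem \ref{classification} (i) extends the resulting dimension count to all varieties. Comte and Halupczok \cite{CH} bound the motivic measure of truncations of definable sets in residue characteristic zero. The relation between Mather discrepancies and jets of large order is known in every characteristic (\cite{IR}, \cite{dFD}). The finite determination conjecture of \cite{Ifd} is a question of the same kind as (iv), but it concerns the Mather--Jacobian discrepancy and the full jet schemes, and we do not address it.

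Several of our tools come from earlier work. The numbers $a_i(E)$ go back, for surfaces, to Hsiang and Pati \cite{HP}, and invariant factors of differentials along arcs are used systematically in \cite{dFD}. Degenerations along a jet appear in \cite{LJ} and \cite{DL}. We replace resolution of singularities by N\'eron's smoothening, as is done in motivic integration \cite{LS}. The key estimate is Proposition \ref{key}, which controls the fibers of a map of jet spaces at all orders. For large orders their dimension is given by the change of variables lemma \cite[Lemma 3.4]{DL}.

Section 2 introduces the degenerations and their smooth charts. Section 3 estimates $\lambda_m$ and proves Theorem \ref{growth}. Theorem \ref{main} is proved in Section 4 and Theorem \ref{classification} in Section 5.

Varieties are integral, and points of jet schemes need not be closed. An irreducible component of a scheme is called reduced if the scheme is reduced at its generic point.

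\section{Preliminaries on Mather discrepancy and degenerations along jets}

\noindent
All our questions are local, so we take $X=\spec A\subset\bA^N$ with $x$ the origin. We write $\fm=(x_1,\dots,x_N)\subset A$.

\begin{say}
An arc through $x$ is a solution $\alpha\in(tK[[t]])^N$ of the equations of $X$. Here $K\supset k$ is a field, which we may assume to be algebraically closed. The arc is {\it fat} if $A\to K[[t]]$ is injective. Put
$$\lambda_m(\alpha)=mn-\trdeg_k k(\text{coefficients of }\alpha\bmod t^{m+1}).$$
By the dimension of a subset of $X_m$ we mean the largest dimension of the closure of one of its points. Thus $\lambda_m$ is the minimum of $\lambda_m(\alpha)$ over the arcs through $x$, and $\lambda_m^0$ is the minimum over those not contained in $\sing X$.

In characteristic zero, resolution of singularities shows that each of these two sets of arcs has finitely many members of which all the others are specializations. So their images in $X_m$ have the same dimensions as their closures, and our definition agrees with that of \cite{I}.
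\end{say}

\begin{defn}\label{expE}
Let $E$ be a prime divisor with center $x$ on a normal variety birational over $X$, and let $\cO_E$ be its valuation ring. Since $k$ is perfect, there are \'etale coordinates $u,y_2,\dots,y_n$ near the generic point of $E$ such that $u$ is an equation of $E$. Let $\Omega_E^{\log}$ be the $\cO_E$-module of forms with a logarithmic pole along $E$. It is free with basis $du/u,dy_2,\dots,dy_n$. The {\it exponents} $a_1(E)\leq\dots\leq a_n(E)$ are defined by
$$\Omega_E^{\log}\Big/\sum_{h=1}^N\cO_E\,dx_h\ \simeq\ \bigoplus_{i=1}^n\cO_E/(u^{a_i(E)}).$$
\end{defn}

For $0\neq f\in\cO_E$ we have $df\in f\,\Omega_E^{\log}$. Hence $a_i(E)\geq\ord_E(\fm)\geq1$. The Mather discrepancy $\widehat k_E$ is the least order of a form $dx_{h_1}\wedge\dots\wedge dx_{h_n}$ relative to $du\wedge dy_2\wedge\dots\wedge dy_n$. Therefore
\begin{equation}\label{sum}
\widehat k_E+1=\sum_{i=1}^na_i(E),\qquad \lambda=\min_E\sum_{i=1}^n(a_i(E)-1).
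\end{equation}

\begin{say}\label{model}
Let $\gamma\in\pi_m^{-1}(x)$, and let $L$ be an algebraic closure of its residue field. We regard $\gamma$ as a vector of polynomials $\gamma_h\in tL[t]$ of degree at most $m$, and put
$$\dfc(\gamma)=mn-\dim\overline{\{\gamma\}}=mn-\trdeg_kL .$$
With $A_L=A\otimes_kL$, the {\it degeneration along $\gamma$} is
$$\cX_\gamma=\spec A_L[t][z_1,\dots,z_N],\qquad z_h=\frac{x_h-\gamma_h(t)}{t^{m+1}}\in A_L[t,t^{-1}].$$
This is a variety of dimension $n+1$ over $L$, and the $z_h$ embed it in $\bA^N_{L[t]}$. Over $t\neq0$ it is $X_L\times\bG_m$. Its fiber $C_\gamma$ over $t=0$, the {\it special fiber}, is empty or of pure dimension $n$. For $m=0$ we have $\gamma=x$, $L=k$ and $\cX_x=\spec A[t][\fm/t]$, and $C_x$ is the tangent cone.

A {\it section} of $\cX_\gamma$ is an $L[t]$-morphism $\beta:\spec K[[t]]\to\cX_\gamma$, where $K\supset L$ is a field. We view it as a vector in $K[[t]]^N$ through the $z_h$, and put
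$$\delta_j(\beta)=jn-\trdeg_LL(\text{coefficients of }\beta\bmod t^j).$$
The formula $\alpha=\gamma+t^{m+1}\beta$ matches the sections with the arcs of $X$ whose $m$-jet is $\gamma$. By additivity of the transcendence degree,
\begin{equation}\label{add}
\lambda_m(\alpha)=\dfc(\gamma),\qquad\lambda_{m+j}(\alpha)=\dfc(\gamma)+\delta_j(\beta).
\end{equation}
\end{say}

\begin{lem}[{cf.\ \cite[Lemma 4.3]{DL}}]\label{monotone}
If an arc $\alpha$ through $x$ lies in a closed subvariety $Z\subset X$, then $\lambda_{m+1}(\alpha)\geq\lambda_m(\alpha)+n-\dim Z$. In particular $\lambda_m(\alpha)$ is non-decreasing in $m$, and it is strictly increasing if $\alpha$ is not fat.
\end{lem}

\begin{proof}
The vector of coefficients of $t^{m+1}$ in $\alpha$ is a point of the special fiber of the degeneration of $Z$ along $\psi_m(\alpha)$. So it raises the transcendence degree by at most $\dim Z$.
\end{proof}

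\begin{defn}
A {\it chart} of $\cX_\gamma$ is a birational $L[t]$-morphism $\cY=\spec B\to\cX_\gamma$, where $\cY$ is a variety that is smooth over $L[t]$ and has a non-empty irreducible special fiber. Then $R=B_{(t)}$ is a discrete valuation ring with uniformizer $t$. We denote its residue field by $\kappa$, and we put $\Omega_R=\Omega_{R/L[t]}$, a free module of rank $n$. The {\it exponents} $0\leq e_1\leq\dots\leq e_n$ of the chart are defined by
$$\Omega_R\Big/\sum_{h=1}^NR\,dz_h\ \simeq\ \bigoplus_{i=1}^nR/(t^{e_i}).$$
\end{defn}

Let $\bar z_h\in\kappa$ be the residue of $z_h$. Since $\Omega_R/t\Omega_R=\Omega_{\kappa/L}$, we have
\begin{equation}\label{sep}
e_1=\dots=e_n=0\iff\kappa\text{ is finite and separable over }L(\bar z_1,\dots,\bar z_N).
\end{equation}

\begin{say}
For $j\geq1$, let $\cY_{[j]}$ be the scheme over $L$ whose points with values in an $L$-algebra $S$ are the $L[t]$-homomorphisms $B\to S[t]/(t^j)$. Then $\cY_{[1]}$ is the special fiber, and $\cY_{[j+1]}\to\cY_{[j]}$ is an $\bA^n$-bundle. So $\cY_{[j]}$ is smooth and irreducible of dimension $jn$. The generic points of these schemes define a section $\eta$ of $\cX_\gamma$, the {\it generic section} of the chart. It does not change when $\cY$ is shrunk around the generic point of its special fiber. It induces a local homomorphism $R\to K[[t]]$ with $t\mapsto t$, which is necessarily injective. Hence the arc $\gamma+t^{m+1}\eta$ is fat.

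The functions $z_h$ define a morphism $f_j:\cY_{[j]}\to\bA_L^{jN}$. The closure of its image has dimension $jn-\delta_j(\eta)$. Thus $\delta_j(\eta)$ is the dimension of a general non-empty fiber of $f_j$, and
\begin{equation}\label{generic}
\delta_j(\eta)\leq\delta_j(\beta)\quad\text{for every section $\beta$ that factors through }\cY .
\end{equation}
\end{say}

\begin{lem}[N\'eron]\label{neron}
If the arc $\gamma+t^{m+1}\beta$ is not contained in $\sing X$, then $\beta$ factors through a chart of $\cX_\gamma$.
\end{lem}

\begin{proof}
We recall N\'eron's desingularization (\cite[\S4]{Ar}, \cite[Tag 0BJ1]{St}). Let $V\subset V'$ be discrete valuation rings with a common uniformizer $t$ and a separable extension of residue fields. Let $S$ be a flat $V$-algebra of finite type, and let $S\to V'$ be a $V$-homomorphism at whose kernel $S$ is smooth over $V$. Replace $S$ by $S[I/t]$, where $I$ is the inverse image of $tV'$, and repeat. Then after finitely many steps $S$ is smooth over $V$ at $I$.

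This applies to $L[t]_{(t)}\subset K[[t]]$ and $\beta$, because $L$ is perfect. We obtain a variety birational over $\cX_\gamma$, to which $\beta$ lifts, and which is smooth over $L[t]$ at the image of the closed point. A small affine neighborhood of that image is a chart.
\end{proof}

\section{The invariants $\lambda_m$ in terms of exponents}

\noindent
Put $\theta_0(j)=j$, and $\theta_p(j)=j-\lceil j/p\rceil$ for $p>0$. So $\theta=\theta_0$ in the tame case, and $\theta=\theta_p$ otherwise.

\begin{prop}\label{key}
Let $\eta$ be the generic section of a chart with exponents $e_1,\dots,e_n$. Then for every $j\geq0$,
$$\sum_{i=1}^n\min\{e_i,\theta_p(j)\}\ \leq\ \delta_j(\eta)\ \leq\ \sum_{i=1}^n\min\{e_i,j\}.$$
\end{prop}

\begin{proof}
We may assume $j\geq1$. Choose a basis $\omega_1,\dots,\omega_n$ of $\Omega_R$ with $\sum_hR\,dz_h=\bigoplus_it^{e_i}R\,\omega_i$, and let $\xi_1,\dots,\xi_n$ be the dual basis. After shrinking $\cY$, the $\xi_i$ form a basis of the $L[t]$-derivations of $B$, and
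$$\xi_i(z_h)=t^{e_i}g_{ih},$$
where the matrix $(g_{ih})$ has entries in $B$ and an invertible $n\times n$ minor.

Put $\Lambda=L[t]/(t^j)$, and let $y:B\to\Lambda$ be a closed point of $\cY_{[j]}$. The tangent vectors at $y$ are the derivations $\sum_ic_i\,(y\circ\xi_i)$ with $c\in\Lambda^n$. Such a vector is killed by $df_j$ if and only if $t^{e_i}c_i=0$ for all $i$. So the kernel of $df_j$ has dimension $\sum_i\min\{e_i,j\}$ at every closed point. This gives the upper bound. If $p=0$, it gives equality by generic smoothness.

Now let $p>0$. We construct a family inside the fiber through $y$ by integrating vector fields up to order $p-1$. Put $s=\lceil j/p\rceil\geq1$ and
$$W=\{c\in(t^s\Lambda)^n\mid t^{e_i}c_i=0\text{ for all }i\}.$$
This vector space has dimension $\sum_i\min\{e_i,j-s\}$. For $c\in W$, consider the $\Lambda$-derivation $\xi_c=\sum_ic_i\xi_i$ of $B/t^jB$ and the operator
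$$\sigma_c=\sum_{r=0}^{p-1}\frac{\xi_c^{\,r}}{r!}.$$
The image of $\xi_c^{\,r}$ is divisible by $t^{rs}$, and $ps\geq j$. Hence $\xi_c^{\,r}(f)\,\xi_c^{\,r'}(g)=0$ whenever $r+r'\geq p$. By the Leibniz rule, $\sigma_c$ is therefore a homomorphism of $\Lambda$-algebras. It fixes each $z_h$, because $\xi_c(z_h)=0$. So $c\mapsto y\circ\sigma_c$ is a morphism from $W$ to the fiber $f_j^{-1}(f_j(y))$.

This morphism is injective. Indeed, suppose that $c-c'$ is divisible by $t^q$ but not by $t^{q+1}$, where $q<j$. Since $c$ and $c'$ are divisible by $t$, we have $\xi_c^{\,r}\equiv\xi_{c'}^{\,r}\pmod{t^{q+1}}$ for $r\geq2$. Thus
$$y\circ\sigma_c-y\circ\sigma_{c'}\equiv\sum_i(c_i-c'_i)\,(y\circ\xi_i)\pmod{t^{q+1}}.$$
The right side is non-zero modulo $t^{q+1}$, because the $y\circ\xi_i$ are linearly independent modulo $t$. Consequently every non-empty fiber of $f_j$ over a closed point has dimension at least $\dim W$.
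\end{proof}

\begin{lem}\label{compare}
\begin{enumerate}
\item[(i)] For every prime divisor $E$ with center $x$, some chart of $\cX_x$ has the exponents $a_i(E)-1$.
\item[(ii)] For every chart of $\cX_x$ with exponents $e_i$, some prime divisor $E$ with center $x$ satisfies $a_i(E)-1\leq e_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take an affine variety $U$, birational over $X$, with \'etale coordinates $u,y_2,\dots,y_n$ such that $\{u=0\}$ is a dense open part of $E$. Put
$$\cY=\spec\cO(U)[t,v]/(u-tv).$$
It is \'etale over $\spec k[t,v,y_2,\dots,y_n]$, it equals $U\times\bG_m$ over $t\neq0$, and its special fiber is $\{u=0\}\times\bA^1$. The functions $z_h=x_h/t=v\,(x_h/u)$ are regular on it. So $\cY$ is a chart. The element $u$ is a uniformizer of $R$. As $du/u=dv/v$ relative to $k[t]$, we have $\Omega_R=R\otimes_{\cO_E}\Omega_E^{\log}$. The claim follows from $dz_h=t^{-1}dx_h$.

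(ii) The valuation of $R$ is defined on $k(X)(t)$, and $\trdeg_k\kappa=n$. Its restriction to $k(X)$ is positive on $\fm$ and has a residue field of transcendence degree at least $n-1$. By Zariski's criterion \cite[Lemma 2.45]{KM}, this restriction is $q\ord_E$ for an integer $q\geq1$ and a prime divisor $E$ with center $x$. Write $u=t^q\varepsilon$ with $\varepsilon\in R^\times$. Then $du/u=d\varepsilon/\varepsilon\in\Omega_R$, so inside $\Omega_{k(X)(t)/k(t)}$ we have
$$\sum_hR\,dx_h\ \subset\ R\otimes_{\cO_E}\Omega_E^{\log}\ \subset\ \Omega_R .$$
Hence $\bigoplus_iR/(t^{qa_i(E)})$ is a submodule of $\bigoplus_iR/(t^{e_i+1})$. This implies $qa_i(E)\leq e_i+1$ for all $i$.
\end{proof}

\begin{prop}\label{sandwich}
Put $\Phi(m)=\min_E\sum_i\min\{a_i(E)-1,m\}$, where $E$ runs over the prime divisors with center $x$. Then
$$\Phi(\theta_p(m))\leq\lambda_m^0\leq\Phi(m),$$
and $\lambda_m^0=\lambda_m(\alpha)$ for some fat arc $\alpha$. In particular $\lambda_m\leq\lambda_m^0\leq\lambda$ for all $m$, and $\lambda_m^0=\lambda$ for $m\gg0$.
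\end{prop}

\begin{proof}
By \eqref{add}, \eqref{generic} and Lemma \ref{neron}, $\lambda_m^0$ is the minimum of $\delta_m(\eta)$ over the generic sections $\eta$ of the charts of $\cX_x$. The corresponding arcs are fat. The two inequalities follow from Proposition \ref{key} and Lemma \ref{compare}. Finally, \eqref{sum} gives $\min\{\lambda,m\}\leq\Phi(m)\leq\lambda$.
\end{proof}

\begin{cor}\label{upper}
If $\gamma\in\pi_m^{-1}(x)$ and $\cX_\gamma$ has a chart with exponents $e_i$, then $\lambda\leq\dfc(\gamma)+\sum_ie_i$.
\end{cor}

\begin{proof}
Let $\alpha$ be the fat arc given by the generic section. By \eqref{add} and Proposition \ref{key}, $\lambda^0_{m+j}\leq\lambda_{m+j}(\alpha)\leq\dfc(\gamma)+\sum_ie_i$. Take $j\gg0$.
\end{proof}

The next lemma shows that the multiplicity of $X$ limits inseparability in all the degenerations at once.

\begin{lem}\label{tame}
Let $(X,x)$ be tame. If the generic section of a chart of $\cX_\gamma$ satisfies $\delta_1(\eta)=0$, then all exponents of the chart are zero.
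\end{lem}

\begin{proof}
The hypothesis says that $\kappa$ is finite over $L(\bar z_1,\dots,\bar z_N)$. By \eqref{sep} we must show that it is separable, so we may assume $p>\mult_xX$. After a general linear change of coordinates over $L$, the residues $\bar z_1,\dots,\bar z_n$ are algebraically independent, and $x_1,\dots,x_n$ generate a reduction of the maximal ideal of $\cO_{X_L,x}$. The completion $\widehat\cO$ of this local ring is then a finite module of rank $\mult_xX$ over $P=L[[x_1,\dots,x_n]]$.

The ring $R$ dominates $R_0=L[t,z_1,\dots,z_n]_{(t)}$, whose residue field is $\kappa_0=L(\bar z_1,\dots,\bar z_n)$. Let $F_0\subset F$ be the fraction fields of the completions $\widehat R_0\subset\widehat R$. Since $x_h=\gamma_h+t^{m+1}z_h\in tR$, there are compatible homomorphisms $P\to\widehat R_0$ and $\widehat\cO\to\widehat R$. The first one is injective. Indeed, it is the restriction of the homomorphism
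$$L[[x_1-\gamma_1,\dots,x_n-\gamma_n,t]]\longrightarrow L[z_1,\dots,z_n][[t]],\qquad x_i-\gamma_i\mapsto t^{m+1}z_i,$$
which sends distinct monomials to distinct monomials.

It follows that $\widehat\cO\otimes_PF_0$ has dimension $\mult_xX$ over $F_0$. Its image in $F$ is a field containing $A_L$ and $t$, and hence containing $R$. Elements of $R$ whose residues are linearly independent over $\kappa_0$ are linearly independent over $F_0$. Therefore $[\kappa:\kappa_0]\leq\mult_xX<p$, and $\kappa/\kappa_0$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The upper bounds are in Proposition \ref{sandwich}. For the lower bounds it is enough to show that every arc $\alpha$ through $x$ satisfies
\begin{equation}\label{pointwise}
\lambda_{m+j}(\alpha)\geq\min\{\lambda,\ \lambda_m(\alpha)+\theta(j)\}.
\end{equation}
In the tame case we may assume $j=1$, as the general case follows by iteration.

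Write $\alpha=\gamma+t^{m+1}\beta$ with $\gamma=\psi_m(\alpha)$. By \eqref{add} we may assume $\delta_j(\beta)<\theta(j)$. Then $\delta_j(\beta)<j$, so $\alpha$ is fat by Lemma \ref{monotone}. By Lemma \ref{neron} and \eqref{generic}, there is a chart of $\cX_\gamma$ with $\delta_j(\eta)\leq\delta_j(\beta)$.

We claim that its exponents satisfy $\sum_ie_i\leq\delta_j(\beta)$. In the tame case $\delta_1(\eta)=\delta_1(\beta)=0$, and the claim is Lemma \ref{tame}. Otherwise Proposition \ref{key} gives
$$\sum_i\min\{e_i,\theta(j)\}\leq\delta_j(\beta)<\theta(j).$$
This forces $e_i<\theta(j)$ for all $i$, and the claim follows. Now Corollary \ref{upper} yields
$$\lambda\leq\dfc(\gamma)+\delta_j(\beta)=\lambda_{m+j}(\alpha),$$
which proves \eqref{pointwise}. The remaining assertions hold because $\theta(2)\geq1$ always, and $\theta(1)=1$ in the tame case.
\end{proof}

\begin{cor}\label{multbound}
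Let $(X,x)$ be tame, and let $\mu$ be the least multiplicity of a component of the exceptional divisor of the normalized blow-up of $x$. Then $\mu\leq\mult_xX$ and $\hmld(x;X)\leq n\mu$. Moreover $\lambda_m=\lambda_m^0=\lambda$ for all $m\geq n(\mu-1)$.
\end{cor}

\begin{proof}
For a component $E$, let $E'$ be its image in the projectivized tangent cone. The projection formula gives
$$\mult_xX=\sum_E\ord_E(\fm)\,[k(E):k(E')]\deg E'.$$
Take $E$ with $\ord_E(\fm)=\mu$, say $\ord_E(x_1)=\mu$. Then $\mu\leq\mult_xX$. By tameness, $\mu\neq0$ in $k$ and $k(E)/k(E')$ is separable. Thus $dx_1/x_1$ has a non-zero residue along $E$, and the forms $d(x_h/x_1)$ span $\Omega_{k(E)/k}$. By Nakayama's lemma these forms together generate $\Omega_E^{\log}$. So $\sum_h\cO_E\,dx_h=x_1\Omega_E^{\log}$, all $a_i(E)$ equal $\mu$, and $\lambda\leq n(\mu-1)$. Theorem \ref{growth} gives $\lambda_m\geq\min\{\lambda,m\}$, which proves the last assertion.
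\end{proof}

\begin{exmp}\label{multsharp}
These bounds are attained for all $n$ and $\mu$. Let $p=0$, put $w_i=\mu(b+i)+1$ with $b\gg0$, and let $X\subset\bA^{n+1}$ be given by
$$z^\mu=x_1^\mu G,\qquad G=x_1^{w_1}+\dots+x_n^{w_n}.$$
The order of $G$ at the origin is prime to $\mu$, so $X$ is a variety. Its multiplicity at the origin is $\mu$.

Let $E$ have center the origin, and suppose that $s=\min_i\ord_E(x_i)<\mu$. As $sw_n<(s+1)w_1$, we get $\ord_E(G)=sw_i$, where $i$ is the first index with $\ord_E(x_i)=s$. This is not divisible by $\mu$, which contradicts the equation. Hence $\ord_E(\fm)\geq\mu$ for every $E$, and $\hmld(0;X)=n\mu$. The linear space $\{z=x_1=0\}\subset X$ gives $\lambda_m\leq m$. By Theorem \ref{growth}, $\lambda_m=\min\{m,n(\mu-1)\}$.
\end{exmp}

\section{A characterization of the singularities with a given Mather discrepancy}

\noindent
We first make conditions (v) and (vi) of Theorem \ref{main} precise, and express them in terms of charts.

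\begin{defn}\label{good}
A jet $\gamma\in\pi_m^{-1}(x)$ is {\it good} if the special fiber of the normalization of $\cX_\gamma$ has a reduced irreducible component whose function field is separable over that of its image in $C_\gamma$.
\end{defn}

\begin{lem}\label{goodchart}
\begin{enumerate}
\item[(i)] A jet $\gamma$ is good if and only if $\cX_\gamma$ has a chart whose exponents are all zero. In the tame case the separability in Definition \ref{good} is automatic.
\item[(ii)] The $0$-jet $x$ is good if and only if the exceptional divisor of the normalized blow-up of $x$ has a reduced irreducible component that is separable over its image in the projectivized tangent cone.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D$ be a reduced component of the special fiber of the normalization. The normalization is flat over $L[t]$ and $L$ is perfect, so it is smooth over $L[t]$ at the generic point of $D$. A neighborhood of that point is a chart with $\kappa=L(D)$ and $\delta_1(\eta)=0$. By \eqref{sep}, its exponents vanish exactly when $D$ is separable over its image. In the tame case they vanish by Lemma \ref{tame}.

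Conversely, take a chart with all exponents zero. By \eqref{sep}, the center of $R$ on $\cX_\gamma$ has dimension $n$. So $R$ is the local ring of the normalization along a component $D$ of its special fiber. This component is reduced because $t$ is a uniformizer of $R$, and it is separable over its image by \eqref{sep}.

(ii) The open subset $\{z_h\neq0\}$ of $\cX_x$ is $\spec A[\fm/x_h][z_h,z_h^{-1}]$, and on it $t=x_h/z_h$. This is the product of $\bG_m$ with a standard open set of the blow-up of $x$, and its special fiber is the pull-back of the exceptional divisor. These open subsets cover $C_x$ except for the vertex. The assertion follows by normalizing.
\end{proof}

\begin{defn}\label{chain}
Let $p=0$, and put $A_0=A[t][\fm/t]$. Given a closed subvariety $Z_j$ of the special fiber of $\spec A_j$, with prime ideal $I_j\ni t$, put $A_{j+1}=A_j[I_j/t]$. A {\it chain of length $r$} is a sequence $(Z_0,\dots,Z_r)$ chosen in this way, such that
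\begin{enumerate}
\item[(a)] $Z_{j+1}$ dominates $Z_j$ for $j<r$;
\item[(b)] $Z_r$ is the image of a reduced irreducible component of the special fiber of the normalization of $\spec A_r$.
\end{enumerate}
Its {\it codimension} is $\sum_{j<r}(n-\dim Z_j)$. Condition (vi) of Theorem \ref{main} says that there is a chain whose length and codimension are both at most $\ell$.
\end{defn}

\begin{lem}\label{centers}
Let $p=0$, and take a chart of $\cX_x$ with exponents $e_i$. Define $Z_j$ inductively as the center of $R$ on $\spec A_j$, so that $I_j=A_j\cap tR$ and $A_{j+1}\subset R$. Then
$$n-\dim Z_j=\#\{i\mid e_i>j\}\qquad(j\geq0).$$
\end{lem}

\begin{proof}
Put $M_j=R\,dA_j\subset\Omega_R$. The extension $\kappa/k(Z_j)$ is separable, so the image of $M_j$ in $\Omega_R/t\Omega_R=\Omega_{\kappa/k}$ has dimension $\dim Z_j$. Consider
$$N_j=tM_j+R\,dI_j\ \subset\ M_j\cap t\Omega_R .$$
The $\kappa$-vector space $M_j/N_j$ is spanned by the image of a $k$-derivation of $A_j/I_j$, so its dimension is at most $\dim Z_j$. It follows that $N_j=M_j\cap t\Omega_R$. Therefore
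$$M_{j+1}=M_j+t^{-1}R\,dI_j=t^{-1}N_j=t^{-1}M_j\cap\Omega_R .$$
Take a basis $\omega_i$ of $\Omega_R$ with $M_0=\bigoplus_it^{e_i}R\,\omega_i$. By induction, $M_j=\bigoplus_it^{\max\{e_i-j,0\}}R\,\omega_i$. Reducing modulo $t$, we obtain $\dim Z_j=\#\{i\mid e_i\leq j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities $\lambda_m\leq\lambda_m^0\leq\lambda$ give (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(iv). As $\lambda_0=0$, Theorem \ref{growth} gives
\begin{equation}\label{lower}
\lambda_m\geq\min\{\lambda,\theta(m)\},
\end{equation}
and this proves (iv)$\Rightarrow$(i).

Suppose that for some $m$ there is a good $m$-jet $\gamma$ with $\dfc(\gamma)\leq\ell$. Then $\lambda\leq\ell$ by Lemma \ref{goodchart} and Corollary \ref{upper}. Thus (v)$\Rightarrow$(i).

Assume (i), and take any $m$ with $\theta(m)\geq\ell$. Choose an arc $\alpha$ with $\lambda_{m+2}(\alpha)=\lambda_{m+2}$. By \eqref{lower} and Lemma \ref{monotone},
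$$\lambda\leq\lambda_m(\alpha)\leq\lambda_{m+2}(\alpha)\leq\lambda .$$
So $\alpha$ is fat. Writing $\alpha=\gamma+t^{m+1}\beta$, we have $\dfc(\gamma)=\lambda\leq\ell$ and $\delta_2(\beta)=0$. By Lemma \ref{neron}, $\beta$ factors through a chart. Since $\theta_p(2)\geq1$, Proposition \ref{key} and \eqref{generic} show that all exponents of this chart are zero. Hence $\gamma$ is good, and (v) holds for this $m$.

Finally let $p=0$. Assume (i). By \eqref{sum} and Lemma \ref{compare}, $\cX_x$ has a chart with $\sum_ie_i=\lambda$. Put $r=e_n\leq\lambda$, and take the centers $Z_0,\dots,Z_r$ of Lemma \ref{centers}. We have $\dim Z_r=n$, so $R$ is the local ring of the normalization of $\spec A_r$ along a component of the special fiber. This component is reduced. Thus we have a chain, and its codimension is $\sum_{j<r}\#\{i\mid e_i>j\}=\lambda$. This proves (vi).

Conversely, take a chain $(Z_0,\dots,Z_r)$ of any length. As in Lemma \ref{goodchart}, the reduced component in (b) gives a chart of $\cX_x$. By (a), its successive centers are the $Z_j$. Since $\dim Z_r=n$, Lemma \ref{centers} shows that $e_n\leq r$ and that the codimension of the chain is $\sum_ie_i$. This is at least $\lambda$ by Corollary \ref{upper}. Hence (vi)$\Rightarrow$(i).
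\end{proof}

In particular, for $p=0$, the number $\hmld(x;X)-n$ is the least codimension of a chain. The next two examples show that the order in (iv) cannot be lowered.

\begin{exmp}\label{sharp0}
Let $p=0$ and $\Gamma_b=\spec k[v^b,v^{b+1}]$, where $b\geq1$. There is one divisor over the origin, and its exponent is $b$. So $\lambda_m^0=\min\{b-1,m\}$ by Proposition \ref{sandwich}. The constant arc contributes $m$, and hence $\lambda_m=\lambda_m^0$.

In general, both $\lambda_m$ and $\lambda_m^0$ are additive under products, because arcs on the factors can be chosen with independent fields of coefficients. Thus $\Gamma_{\ell+2}\times\bA^{n-1}$ has $\lambda=\ell+1$, although $\lambda_m=\lambda_m^0\leq\ell$ for all $m\leq\ell$.
\end{exmp}

\begin{exmp}\label{sharpp}
Let $p>0$, $n\geq2$ and $c\geq2$. Let $X\subset\bA^{n+1}$ be the hypersurface
$$z^p=x_1^{cp-1}x_2$$
in the coordinates $x_1,\dots,x_n,z$. Its multiplicity at the origin is $p$. We claim that
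$$\lambda=c-1,\qquad\lambda_m=\lambda_m^0=\min\{c-1,\ m-\lceil m/p\rceil\}.$$

On $X$ we have $dx_1\wedge dx_2=0$, so every non-zero wedge of $n$ coordinate differentials contains $dz$. Every divisor $E$ over the origin has $\ord_E(z)\geq c$. Hence $\widehat k_E+1\geq n-1+c$. Equality holds for the divisor $\{u=0\}$ in the birational parametrization
$$x_1=u,\qquad x_2=uv^p,\qquad x_i=uv_i\ \ (i\geq3),\qquad z=u^cv,$$
whose exponents are $1,\dots,1,c$. So $\lambda=c-1$.

Now substitute series $u\in tK[[t]]$ and $v,v_i\in K[[t]]$ with algebraically independent coefficients. The $m$-jet of the resulting fat arc determines $u\bmod t^{m+1}$, the $v_i\bmod t^m$, and $v^p\bmod t^m$. The last of these gives the $p$-th powers of $\lceil m/p\rceil$ coefficients of $v$. Thus $\lambda_m^0\leq m-\lceil m/p\rceil$, and the claim follows from Theorem \ref{growth}.

For $c=\ell+2$ we get $\lambda=\ell+1$, while $\lambda_m=\lambda_m^0\leq\ell$ whenever $\theta_p(m)\leq\ell$. So the order in (iv) is optimal, and the condition $p>\mult_xX$ cannot be relaxed to $p\geq\mult_xX$. Note also that $\lambda_1^0=0$ for every $c$, although $\hmld(0;X)=n+c-1$ is unbounded.
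\end{exmp}

\section{The possible sequences in characteristic zero}

\noindent
In this section $p=0$. By conjugation of partitions, the $n$-admissible sequences are exactly the sequences
\begin{equation}\label{shape}
s_m=\sum_{i=1}^n\min\{a_i-1,m\}\qquad\text{with integers }1\leq a_1\leq\dots\leq a_n .
\end{equation}
For such a sequence, $s_m-s_{m-1}=\#\{i\mid a_i>m\}$.

\begin{proof}[Proof of Theorem \ref{classification} {\rm (i)} and {\rm (ii)}]
Part (i) is Proposition \ref{sandwich} for $p=0$. It shows that $\lambda_m^0$ is a minimum of concave functions of $m$, and hence concave. Every arc through $x$ is a fat arc of some closed subvariety $Z\ni x$. Therefore
$$\lambda_m=\min_Z\{m(n-\dim Z)+\lambda_m^0(Z,x)\},$$
where the term for $Z=\{x\}$ is $mn$. So $\lambda_m$ is concave as well. Both sequences start at $0$, are non-decreasing and tend to $\lambda$, and $\lambda_1\leq\lambda_1^0\leq n$. Thus the conditions in (ii) are necessary.

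Let $(s_m)$ and $(s_m^0)$ satisfy these conditions, with common limit $\ell$. We realize them on a toric variety, which need not be normal. If $\ell=0$, take $\bA^n$. Otherwise both sequences are $d$-admissible for $d=s_1^0\geq1$. Taking a product with $\bA^{n-d}$ changes neither $\lambda_m$ nor $\lambda_m^0$, so we may assume $s_1^0=n$. Then $(s_m^0)$ has the form \eqref{shape} with all $a_i\geq2$.

Let $M$ be the first index with $s_M=\ell$. The sequence $s'_m=s_m-\min\{m,M\}$ is $(n-1)$-admissible, so $s'_m=\sum_{i<n}\min\{b_i-1,m\}$ for some $b_i\geq1$. For $m\leq M$ we have $m+s'_m=s_m\leq s_m^0$, and for $m\geq M$ we have $m+s'_m\geq\ell=s_m=s_m^0$. Hence
\begin{equation}\label{twomin}
s_m=\min\{s_m^0,\ m+s'_m\}.
\end{equation}

Fix $q\geq a_n$, and let $A\subset k[u_1,\dots,u_n]$ be generated by the monomials
$$u_n^{a_i-1}u_i\ \ (i\leq n),\qquad u_n^q,\qquad u_n^qu_i\ \ (i\leq n),\qquad u_i^{qb_i},\ u_i^{q(b_i+1)}\ \ (i<n).$$
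Put $X=\spec A$, and let $x$ be the image of the origin under the finite map $\nu:\bA^n\to X$. Then $\nu^{-1}(x)=\{0\}$. Moreover $\nu$ is an isomorphism over the complement of
$$Z=\nu(\{u_n=0\})\simeq\Gamma_{b_1}\times\dots\times\Gamma_{b_{n-1}} .$$
The identification of $Z$ uses that all $a_i\geq2$.

Every arc through $x$ that is not contained in $Z$ lifts to an arc through $0\in\bA^n$. So its section factors through the chart $\spec k[t,u_1/t,\dots,u_n/t]$ of $\cX_x$. For this chart the forms $du_i/u_i$ are a basis of $\Omega_R$. The first $n$ monomials in our list have degrees $a_1,\dots,a_n$ and linearly independent exponent vectors, so their logarithmic differentials are also a basis. All the other monomials have degree at least $a_n$. Hence the exponents of the chart are $a_i-1$.

By Proposition \ref{key} and \eqref{generic}, the minimum of $\lambda_m(\alpha)$ over the arcs not contained in $Z$ is $s_m^0$, and it is attained by a fat arc. Since $\lambda_m^0$ is also attained by a fat arc, $\lambda_m^0=s_m^0$. By Example \ref{sharp0}, the minimum over the arcs in $Z$ is $m+s'_m$. So $\lambda_m=s_m$ by \eqref{twomin}.
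\end{proof}

For hypersurfaces we need a Newton polyhedron that allows very few arcs of small order.

\begin{lem}\label{newton}
Let $a\in\bZ_{>0}^{n+1}$ be a primitive vector, and let $T$ be a positive integer. There are $b,b',w\in\bZ_{>0}^{n+1}$ with the following properties.
\begin{enumerate}
\item[(a)] $b_{n+1}\neq b'_{n+1}$, and $\langle b,a\rangle=\langle b',a\rangle<w_ia_i$ for all $i$.
\item[(b)] Let $v\in(\bZ_{>0}\cup\{\infty\})^{n+1}$ satisfy $\min_iv_i\leq T$. If the minimum of the numbers
$$\langle b,v\rangle,\ \ \langle b',v\rangle,\ \ w_1v_1,\ \dots,\ w_{n+1}v_{n+1}$$
is attained at least twice, then $v$ is an integer multiple of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions are invariant under scaling $(b,b',w)$, so we may look for rational vectors. Put $|a|=\sum_ia_i$. In the hyperplane $H=\{(b,b',w)\mid\langle b-b',a\rangle=0\}$, consider the non-empty open set
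$$1<b_i<2,\qquad1<b_i'<2,\qquad2|a|<w_i<4|a| .$$
The strict inequalities in (a) hold on it.

For $v$ as in (b), the minimum is less than $4|a|T$. So every entry of $v$ that occurs in a term attaining the minimum is less than $4|a|T$. A tie at the minimum is therefore one of finitely many linear equations in $(b,b',w)$, of the forms
$$\langle b-b',v\rangle=0,\qquad\langle b,v\rangle=w_iv_i,\qquad\langle b',v\rangle=w_iv_i,\qquad w_iv_i=w_jv_j\ \ (i\neq j).$$
Only the first can hold identically on $H$, and it does so only if $v$ is proportional to $a$. In that case $v$ is an integer multiple of $a$, since $a$ is primitive. The equation $b_{n+1}=b'_{n+1}$ does not hold identically on $H$ either. Any rational point of the open set that avoids these finitely many proper subspaces of $H$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification} {\rm (iii)}]
Write $(s_m)$ as in \eqref{shape}, and put $a_{n+1}=a_n+1$. Apply Lemma \ref{newton} to the primitive vector $a=(a_1,\dots,a_{n+1})$ and $T=a_n$. Let
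$$F=c\prod_{i=1}^{n+1}x_i^{b_i}+c'\prod_{i=1}^{n+1}x_i^{b'_i}+\sum_{i=1}^{n+1}c_ix_i^{w_i}$$
with general coefficients. The origin is the only base point of this linear system. By Bertini's theorem, $\{F=0\}$ is smooth away from the origin. As $n\geq2$, it is normal, so its connected component $X$ through the origin is a variety.

Let $\alpha$ be an arc of $X$ through the origin, and let $v_i$ be the order of $x_i$ along it. Since $F(\alpha)=0$, Lemma \ref{newton} (b) shows that either all $v_i>a_n$, or $v$ is a positive integer multiple of $a$. In both cases $v_i\geq a_i$ for all $i$. So for $1\leq m\leq a_n$, the coefficient of $t^m$ vanishes in the last coordinate and in every coordinate with $a_i>m$. This gives
$$\lambda_m(\alpha)-\lambda_{m-1}(\alpha)\geq\#\{i\leq n\mid a_i>m\}=s_m-s_{m-1}.$$
For $m>a_n$ the right side is zero, and the inequality holds by Lemma \ref{monotone}. Hence $\lambda_m\geq s_m$ for all $m$.

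For the opposite inequality, substitute $x_i=t^{a_i}y_i$. By Lemma \ref{newton} (a),
$$t^{-\langle b,a\rangle}F\equiv c\prod_iy_i^{b_i}+c'\prod_iy_i^{b'_i}\pmod t .$$
Take $y_1,\dots,y_n\in K[[t]]$ with algebraically independent coefficients, where $K$ is algebraically closed. Since $b_{n+1}\neq b'_{n+1}$, the equation modulo $t$ has a simple non-zero root in $y_{n+1}$. Hensel's lemma lifts it to an arc $\alpha$ of $X$, which is not contained in $\sing X$. Its first $n$ coordinates show that
$$\lambda_m^0\leq\lambda_m(\alpha)\leq mn-\sum_{i=1}^n\max\{m+1-a_i,0\}=s_m .$$
Therefore $\lambda_m=\lambda_m^0=s_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, {\it Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

\bibitem{CG} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\it Motivic Poincar\'e series, toric singularities and logarithmic Jacobian ideals}, J. Algebraic Geom. {\bf 21} (2012), 495--529.

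\bibitem{CH} G. Comte and I. Halupczok, {\it Motivic Vitushkin invariants}, arXiv:2206.15412.

\bibitem{dFD} T. de Fernex and R. Docampo, {\it Differentials on the arc space}, Duke Math. J. {\bf 169} (2020), 353--396.

\bibitem{DEI} T. de Fernex, L. Ein and S. Ishii, {\it Divisorial valuations via arcs}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 425--448.

\bibitem{dFT} T. de Fernex and Y.-C. Tu, {\it Towards a link theoretic characterization of smoothness}, arXiv:1608.08510.

\bibitem{DL} J. Denef and F. Loeser, {\it Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. {\bf 135} (1999), 201--232.

\bibitem{Gu} W. Gu, {\it Computations of Mather minimal log discrepancies}, arXiv:1707.02646.

\bibitem{HP} W.-C. Hsiang and V. Pati, {\it $L^2$-cohomology of normal algebraic surfaces. I}, Invent. Math. {\bf 81} (1985), 395--412.

\bibitem{I} S. Ishii, {\it Mather discrepancy and the arc spaces}, Ann. Inst. Fourier {\bf 63} (2013), 89--111.

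\bibitem{Icor} S. Ishii, {\it Corrigendum to ``Mather discrepancy and the arc spaces''}, Ann. Inst. Fourier {\bf 67} (2017), 1609--1612.

\bibitem{Ifd} S. Ishii, {\it Finite determination conjecture for Mather--Jacobian minimal log discrepancies and its applications}, arXiv:1703.08500.

\bibitem{IR} S. Ishii and A. Reguera, {\it Singularities in arbitrary characteristic via jet schemes}, arXiv:1510.05210.

\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{LJ} M. Lejeune-Jalabert, {\it Courbes trac\'ees sur un germe d'hypersurface}, Amer. J. Math. {\bf 112} (1990), 525--568.

\bibitem{LS} F. Loeser and J. Sebag, {\it Motivic integration on smooth rigid varieties and invariants of degenerations}, Duke Math. J. {\bf 119} (2003), 315--344.

\bibitem{St} The Stacks Project Authors, {\it The Stacks Project}, chapter ``Smoothing Ring Maps'', section ``N\'eron desingularization''.

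\end{thebibliography}

\end{document}
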